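\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\I}{\sqrt{-1}\,}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Per}{\operatorname{\sf Per}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\bar}{\overline}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\pfstep}{\noindent{\bf Proof. Step 1: }}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1: }}
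\newcommand{\done}{\ $\blacksquare$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Attractor points on Calabi--Yau moduli spaces:\\[2mm]
finiteness, counting and density}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $S$ be a moduli space of Calabi--Yau threefolds, $h$ its dimension, and
$\lambda$ the Chern form of the Hodge line bundle. An attractor is a point of
$S$ together with an integer class which is the real part of a holomorphic
volume form. We prove that there are finitely many attractors of Hodge norm at
most $R$. For $h\geq 2$ their number is asymptotic to $\int_S\lambda^h$ times
the volume of the ball of radius $R$ in $\R^{2h+2}$, with a power saving. This
establishes the formula of Denef and Douglas on the whole moduli space. For
$h=1$ the formula needs a correction: each point of maximally unipotent
monodromy adds a term of the same order, which we compute. When the monodromy
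group has finite index in the integer symplectic group, as it does for the
quintic, every non-zero real class is the real part of a holomorphic volume
form at a dense set of points of $S$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Attractors of bounded entropy}

Let $X$ be a Calabi--Yau threefold, and $\gamma\in H^3(X,\Z)$ a non-torsion
class. The complex structure of $X$ is an attractor point for the charge
$\gamma$ if $\gamma\in H^{3,0}\oplus H^{0,3}$. These points come from the
theory of supersymmetric black holes (\cite{FKS}), where
$\frac\pi2\|\gamma\|^2$ is the entropy; here $\|\gamma\|$ is the Hodge norm.

How many attractors of bounded entropy does a moduli space $S$ carry? The
problem goes back to Moore (\cite{Moore}), who related it to class numbers for
the product of a K3 surface and an elliptic curve. Denef and Douglas
(\cite{DD}) treated a general $S$ by replacing the sum over charges with an
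integral. In our normalization, their formula for the number of attractors
with $\|\gamma\|\leq R$ over a region $B\subset S$ is
\begin{equation}\label{DD}
\cN_B(R)\sim\frac{\pi^{h+1}}{(h+1)!}\,R^{2h+2}\int_B\lambda^h ,
\qquad h=\dim S,
\end{equation}
where $\lambda$ is the Chern form of $H^{3,0}$.

For a compact region, \eqref{DD} is a statement about Riemann sums; see
\cite{DSZ} for the parallel case of flux vacua. For $B=S$ the integral still
converges (\cite{LS}). However, the charges now range over an unbounded set,
and its volume gives no control of its integer points. As far as we know, even
the finiteness of $\cN_S(R)$ has not been proved in general. The finiteness
theorems for Hodge classes (\cite{CDK}) and for self-dual classes
(\cite{BGST}) do not apply. They concern classes whose norm is given by the
self-intersection, and in weight 3 the self-intersection is zero.

We prove that $\cN_S(R)$ is always finite, and find its asymptotics
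(Theorem \ref{main}). For $h\geq2$, formula \eqref{DD} holds with $B=S$. For
$h=1$ the answer is
\begin{equation}\label{DD1}
\cN_S(R)\sim\Big(\frac{\pi^2}{2}\int_S\lambda+\frac{\pi^2}{8}\sum_P m(P)\Big)R^4 .
\end{equation}
The sum is taken over the punctures with maximally unipotent monodromy, and
$m(P)>0$ is an invariant of this monodromy. For the mirror quintic, $5/9$ of
all attractors escape to the large complex structure limit.

The main part of the proof is Section \ref{boundary}, where we bound the
number of attractors near the boundary of $S$. Its model is Davenport's count
of binary cubic forms (\cite{Dav}), and the second term in \eqref{DD1} is
analogous to the contribution of reducible forms (compare \cite{Shintani}). In
our situation there is no homogeneous space, and reduction theory is replaced
by the asymptotic theory of Hodge structures.

We also consider a fixed charge. Moore observed that it can have several
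attractor points. We show that it has infinitely many, equidistributed in $S$,
when the monodromy group has finite index in the integer symplectic group
(Theorem \ref{fixed}).

\subsection{Preliminaries}

A {\bf Calabi--Yau variation} is a polarized variation $H$ of integer Hodge
structures of weight 3 on a smooth, connected, quasi-projective variety $S$ of
dimension $h\geq1$, with the following properties. The Hodge numbers are
$(1,h,h,1)$, the polarization $Q$ is unimodular, and the Kodaira--Spencer map
$TS\to\operatorname{Hom}(H^{3,0},H^{2,1})$ is an isomorphism. We fix such a
variation, and put
\[
n:=2h+2,\qquad v_n:=\frac{\pi^{h+1}}{(h+1)!}.
\]
Thus $v_n$ is the volume of the unit ball in $\R^n$.

The basic example is $H^3(X,\Z)/\text{torsion}$ on a component of the moduli
space of polarized Calabi--Yau threefolds with $h^{1,0}=h^{2,0}=0$ and a
structure of level at least 3. This space is quasi-projective
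(\cite{Viehweg}, \cite{Szendroi}). It is smooth, because deformations are
unobstructed, and an automorphism which is trivial on $H^3$ is trivial on the
Kuranishi space.

An {\bf attractor} is a pair $(s,\gamma)$, where $s\in S$, and
$\gamma\in H_{\Z,s}$ is a non-zero vector in $H^{3,0}_s\oplus H^{0,3}_s$. We
write $\cN_B(R)$ for the number of attractors with $s\in B$ and
$\|\gamma\|\leq R$. For a local holomorphic generator $\Omega$ of $H^{3,0}$
one has
\[
\|\Omega\|^2=|Q(\Omega,\bar\Omega)|=2\|\Re\Omega\|^2,\qquad
\lambda=-\frac{\I}{2\pi}\partial\bar\partial\log\|\Omega\|^2 .
\]
The form $\pi\lambda$ is the K\"ahler form of the {\bf Weil--Petersson
metric}, in which a tangent vector $\xi$ has length
$\|(\nabla_\xi\Omega)^{2,1}\|/\|\Omega\|$.

The word {\bf definable} refers to the o-minimal structure
$\R_{{\rm an},\exp}$ (\cite{DM}). We write $f\ll g$ for $f=O(g)$, and
$f\asymp g$ for $f\ll g\ll f$. The constants may depend on the variation and
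on the chosen charts.

\section{Real periods and lattice points}

\subsection{The real period map and the Weil--Petersson volume}

Let $\cL$ be the total space of $H^{3,0}$ without the zero section. A local
flat trivialization of $H$ gives the {\bf real period map}
$\Per(s,\Omega):=\Re\Omega\in H_\R$. We normalize the Lebesgue measure on
$H_\R$ so that $H_\Z$ has covolume 1. The next claim is known; see
\cite{Hitchin} for its first part and \cite{DD} for the second.

\begin{claim}\label{volume}
The map $\Per$ is a local diffeomorphism. With respect to the pullback of the
Lebesgue measure, the set $\{(s,\Omega)\ |\ s\in B,\ \|\Re\Omega\|\leq R\}$
has volume $v_nR^n\int_B\lambda^h$.
\end{claim}

\pf The Gauss--Manin connection identifies $T_{(s,\Omega)}\cL$ with
$F^2=H^{3,0}\oplus H^{2,1}$, and $\Re:\;F^2\to H_\R$ is an isomorphism. Since
$Q$ is unimodular, our measure is the volume form of the Hodge metric. Put
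$r=\|\Re\Omega\|$. The fiber of $\cL$ contributes $r\,dr\,d\theta$ to the
volume, and on its orthogonal complement $\Per$ multiplies Weil--Petersson
lengths by $r$. The volume is therefore
$\int_0^R2\pi r^{2h+1}dr\cdot\int_B(\pi\lambda)^h/h!$. \done

\subsection{Sectors and o-minimality}\label{sectors}

Our counting statements are not affected by passing to a finite \'etale cover
of $S$. We assume from now on that $S$ is the complement of a simple normal
crossing divisor in a smooth projective variety $\bar S$, and that the local
monodromies are unipotent.

Choose coordinates $(t_1,\dots,t_k,w)$ centered at a point of $\bar S$, with
the boundary given by $t_1\cdots t_k=0$. Write $t_i=e^{2\pi\I z_i}$ and
$z_i=x_i+\I y_i$, and let $N_i$ be the logarithms of the monodromies. They are
commuting rational elements of $\mathfrak{sp}(H,Q)$. By the nilpotent orbit
theorem (\cite{Schmid}), the Hodge filtration in a flat frame is
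$\exp(\sum z_iN_i)F(t,w)$, where $F(t,w)$ is holomorphic on the polydisc. In
particular, $H^{3,0}$ is generated by
\[
\Omega=\exp\Big(\sum z_iN_i\Big)\Psi(t,w),
\]
with $\Psi$ holomorphic and nowhere zero. Griffiths transversality gives
$Q(\Omega,\partial\Omega/\partial z_i)=0$, hence
\begin{equation}\label{transv}
Q(\Omega,N_i\Omega)=-2\pi\I t_i\,Q(\Psi,\partial\Psi/\partial t_i)=O(e^{-2\pi y_i}).
\end{equation}

\begin{definition}
A {\bf sector} is a set
\[
\Sigma=\{0\leq x_i<1,\quad y_1\geq\dots\geq y_k\geq y_*,\quad |w|<\varepsilon\}
\]
whose image is relatively compact in the polydisc. The case $k=0$ is allowed.
To {\bf shrink} a sector is to increase $y_*\geq 1$ and decrease
$\varepsilon$.
\end{definition}

We use all orderings of the $t_i$. Since $\bar S$ is compact, $S$ is covered
by finitely many sectors, however much each of them is shrunk. The injection
$\Sigma\to S$ and the function $\Omega$ on $\Sigma$ are definable, as in
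\cite{BKT}. Therefore, $S$ is a finite disjoint union of definable subsets of
sectors.

\begin{claim}\label{omin}
Let $\Sigma$ be a sector.
\begin{description}
\item[(i)] The number of points of $\Sigma$ at which a given non-zero
$\gamma\in H_\R$ lies in $H^{3,0}\oplus H^{0,3}$ is bounded independently of
$\gamma$.
\item[(ii)] Let $\Sigma'\subset\Sigma$ vary in a definable family. Suppose
that all vectors $\Re(\zeta\Omega)$, $\zeta\in\C$, of Hodge norm at most 1
over $\Sigma'$ have flat coordinates bounded by $L\geq1$. Then for $R\geq1$
\[
\cN_{\Sigma'}(R)=v_nR^n\int_{\Sigma'}\lambda^h+O\big((LR)^{n-1}\big).
\]
\end{description}
\end{claim}

\pf The fibers of $\Per$ over $\Sigma$ are discrete by Claim \ref{volume}, and
they form a definable family. This gives (i). For $\gamma\neq0$, let
$\nu(\gamma)$ be the number of points of $\Sigma'$ at which
$\gamma\in H^{3,0}\oplus H^{0,3}$ and $\|\gamma\|\leq R$. Then
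$\cN_{\Sigma'}(R)$ is the sum of $\nu$ over $H_\Z\setminus0$, and $\int\nu$ is
computed in Claim \ref{volume}. By Davenport's lemma, in the form of
\cite[Theorem 1.3]{BW}, a member $Z$ of a definable family contained in a ball
of radius $\rho\geq1$ has $\operatorname{vol}Z+O(\rho^{n-1})$ integer points.
Apply this to the boundedly many sets $\{\nu\geq i\}$. \done

\section{Attractors near the boundary of the moduli space}\label{boundary}

\subsection{Weight filtrations and the depth of a point}

Fix a sector, and put $y_{k+1}:=1$. All weight filtrations are centered at 0.
We use the following results of \cite{Schmid}, \cite{CK}, \cite{CKS} and
\cite{Kashiwara}.

\begin{description}
\item[(H1)] The operators $\sum_{i\leq j}s_iN_i$ with all $s_i>0$ have the
same weight filtration $W^j$. Each $N_i$ preserves $W^j$, and lowers it by 2
if $i\leq j$. For $l>j$, the filtration induced by $W^l$ on $\Gr^{W^j}_r$ is
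the weight filtration of any $\sum_{i\leq l}s_iN_i$, $s_i>0$, shifted so that
its center is $r$.

\item[(H2)] Let $F=\exp(\sum_{i>j}z_iN_i)F'$, where either
$F'=F(0,\dots,0,t_{j+1},\dots,t_k,w)$, or $F'=F(0)$ and the $y_i$ are large.
Then $(W^j,F)$ is a mixed Hodge structure, with $\Gr_r^{W^j}$ of weight $3+r$,
polarized by $N_1+\dots+N_j$. The operators $N_1,\dots,N_j$ have type
$(-1,-1)$. In particular, $W^1,\dots,W^j$ consist of mixed Hodge
substructures.

\item[(H3)] There is a symplectic basis of $H_\Q$, with integers $w_j(e)$
attached to its vectors, such that $W^j_r$ is spanned by the $e$ with
$w_j(e)\leq r$. The partner $e^*$ of $e$, defined by $Q(e,e^*)=\pm1$, satisfies
$w_j(e^*)=-w_j(e)$. On the sector, the Hodge norm is comparable to the norm in
which this basis is orthogonal and $e$ has squared length
$\prod_{j=1}^k(y_j/y_{j+1})^{w_j(e)}$.
\end{description}

The $SL_2$-orbit theorem gives the splitting in (H3) over $\R$. Common
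splittings compatible with $Q$ form a torsor under a unipotent group defined
over $\Q$, so a rational one exists.

In a mixed Hodge structure from (H2), the line $F^3$ is the Deligne component
$I^{3,d}$ for some $d\in\{0,1,2,3\}$; these four cases are well known
(\cite{KPR}). Apart from the lines of types $(3,d)$, $(d,3)$, $(0,3-d)$ and
$(3-d,0)$, all components $I^{p,q}$ have $p,q\in\{1,2\}$. Therefore,
\begin{equation}\label{types}
H/W^j_1\ \text{ is }\
\begin{cases}
0,& d\leq1,\\
\Gr_2^{W^j},\text{ of dimension 2 and type }(3,2)+(2,3),& d=2,\\
\Gr_3^{W^j},\text{ of dimension 1},& d=3.
\end{cases}
\end{equation}

\begin{claim}\label{dj}
The number $d=d_j$ depends only on $j$, and $d_1\leq\dots\leq d_k$. One has
$\Psi\in W^j_{d_j}$ when $t_1=\dots=t_j=0$. There is a basis vector $e_0$ with
$w_j(e_0)=d_j$ for all $j$, such that the $e_0$-coordinate of $\Psi(0)$ is not
zero.
\end{claim}

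\pf By \eqref{types}, the cases $d=2$ and $d=3$ are recognized from $W^j$. The
cases $d=0$ and $d=1$ are distinguished by the signature of
$Q(\cdot,(N_1+\dots+N_j)\cdot)$, which has prescribed and opposite signs on
the types $(2,2)$ and $(3,1)+(1,3)$. Hence $d$ depends only on $j$. Now (H2)
and continuity give $\Psi\in W^j_{d_j}$ for $t_1=\dots=t_j=0$, and also
$\Psi(0)\notin W^j_{d_j-1}$.

On $\Gr^{W^j}_{d_j}$, the subspace $F^{d_j}$ is the whole space. For $l>j$,
the mixed Hodge structure induced there by $W^l$ contains the type $(3,d_l)$,
hence the type $(d_l,3)$. This gives $d_l\geq d_j$.

Finally, each $W^j_{d_j-1}$ is a substructure of $(W^k,F(0))$ which does not
contain $F^3$, so it lies in $\bigoplus_{p\leq2}I^{p,q}$. Thus $\Psi(0)$
belongs to $\bigcap_jW^j_{d_j}$, but not to $\sum_jW^j_{d_j-1}$. \done

We shrink the sector and normalize $\Psi$ so that its $e_0$-coordinate is 1.

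\begin{definition}
For $r=1,2,3$, let $j_r$ be the first index with $d_j\geq r$, or $k+1$ if
there is none. Put $a:=y_{j_1}$, $b:=y_{j_2}$, $c:=y_{j_3}$. We call $a$ the
{\bf depth} of a point of the sector.
\end{definition}

One has $a\geq b\geq c\geq1$ and $\prod_j(y_j/y_{j+1})^{d_j}=abc$. If all
$d_j$ vanish, the depth is identically 1.

\begin{theorem}\label{cusp}
After shrinking, a sector has the following properties.
\begin{description}
\item[(i)] The flat coordinates of any $\gamma=\Re(\zeta\Omega)$ are
$O(a^{3/2}\|\gamma\|)$.
\item[(ii)] If $j_1\leq k$, every attractor satisfies $a\ll\|\gamma\|^2$.
\item[(iii)] For $R,Y\geq1$, the number of attractors with $\|\gamma\|\leq R$
and $a>Y$ is $O(R^nY^{-1/(7h)})$. In the case $h=1$, $d_1=3$, the attractors
with $\gamma\in W^1_1$ are excluded from this count.
\end{description}
\end{theorem}

We prove this theorem in the next four subsections.

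\subsection{The size of the holomorphic volume form}

The variables $y_i$ with $i<j_1$ have almost no effect on $\Omega$, and we
remove them from the norm. The {\bf model norm} $|\cdot|$ is the norm in which
the basis of (H3) is orthogonal and
\[
|e|^2=\prod_{j\geq j_1}(y_j/y_{j+1})^{w_j(e)} .
\]
Then $|e||e^*|=1$, $|e_0|^2=abc$, and $a^{-3/2}\leq|e|\leq a^{3/2}$. By (H1),
the operator norm of $N_i$ is $O(1/y_i)$ for $i\geq j_1$, and $O(1/a)$ for
$i\leq j_1$. Denote by $\Psi_j$ the function obtained from $\Psi$ by setting
$t_1=\dots=t_j=0$, and let
\[
\Omega_j:=\exp\Big(\sum_{i\geq j_1}z_iN_i\Big)\Psi_j .
\]

\begin{claim}\label{size}
One has $\|\Omega\|\asymp|e_0|$ and $|\Omega|\ll|e_0|$. If $j_1\leq k$, then
$\Omega=\Omega_{j_1}+O(e^{-a})$ in flat coordinates. For $j_1\leq j\leq k$,
one has $|\Omega-\Omega_j|\ll e^{-y_j}|e_0|$, and the components of $\Psi_j$
with $w_j<d_j$ have model norm $O\big((y_j/y_{j+1})^{-1/2}|e_0|\big)$.
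\end{claim}

\pf Write $\Psi_j=\Psi_k+\sum_{i>j}\Delta_i$, where $\Psi_0=\Psi$ and
$\Delta_i=\Psi_{i-1}-\Psi_i$. The vector $\Psi_k$ is bounded and lies in every
$W^l_{d_l}$. The vector $\Delta_i$ has flat coordinates $O(e^{-2\pi y_i})$ and
lies in $W^l_{d_l}$ for $l<i$. All weights are at most 3. Hence, both in the
model norm and in the norm of (H3), $\Psi_k$ has length $O(|e_0|)$ and
$\Delta_i$ has length $O(y_i^{3/2}e^{-2\pi y_i}|e_0|)$. For the components
with $w_j<d_j$ of $\Psi_k$ and of $\Delta_i$, $i>j$, these bounds improve by
the factor $(y_j/y_{j+1})^{-1/2}$.

In the norm of (H3), the operator $\exp(\sum z_iN_i)$ and its inverse are
bounded, and $\Psi$ has length at least $|e_0|$. This gives
$\|\Omega\|\asymp|e_0|$.

For $l<j_1$ we have $N_lW^l_0\subset W^l_{-2}=0$. So $N_l$ kills $\Psi_j$ for
$j\geq l$, and kills $\Delta_i$ for $i>l$. Any product of four of the $N_l$
vanishes. It follows that for $i\leq j_1$ the vector
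$\exp(\sum z_lN_l)\Delta_i$ has flat coordinates $O(y_i^3e^{-2\pi y_i})$. On
the other summands of $\Psi$, the operator $\exp(\sum z_lN_l)$ acts as
$\exp(\sum_{l\geq j_1}z_lN_l)$, which is bounded in the model norm. The
remaining estimates follow. \done

In particular, every $\gamma=\Re(\zeta\Omega)$ satisfies
\begin{equation}\label{model}
|\gamma|\ll\|\gamma\| .
\end{equation}
This proves Theorem \ref{cusp} (i). If $j_1=k+1$, there is nothing else to
prove. We assume from now on that $j_1\leq k$, so that $a\geq y_*$ is as large
as we wish.

\subsection{The entropy of an attractor bounds its depth}

Put $N:=N_1+\dots+N_{j_1}$. The bilinear form $Q(\cdot,N\cdot)$ is symmetric
and rational. It serves as a substitute for the self-intersection.

\begin{proposition}\label{disc}
Every $\gamma=\Re(\zeta\Omega)$ satisfies
$|Q(\gamma,N\gamma)|\asymp\|\gamma\|^2/a$.
\end{proposition}

\pfstep Add the same number $u=\sigma+\I\tau$ to $z_1,\dots,z_{j_1}$, and
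consider $\Omega$ as a function of $u$. Since $\lambda$ is positive,
$\log\|\Omega\|^2$ is superharmonic. It has period 1 in $\sigma$, so its
average $\varphi(\tau)$ over $\sigma$ is concave. For $\tau\geq0$, Claim
\ref{size} gives $\varphi(\tau)-\varphi(0)\geq\log(1+\tau/a)-O(1)$. Taking
$\tau$ to be a large constant times $a$, we find $\varphi'(0)\gg1/a$.
Therefore,
\[
\frac{\partial}{\partial\tau}\|\Omega\|^2\gg bc
\qquad\text{at some real } u\in[0,1].
\]

\step2 The proof of Claim \ref{size} gives
$\Omega(u)=e^{uN}\Omega_{j_1}+O(e^{-a})$ for $|u|\leq2$, where $\Omega_{j_1}$
is taken at $u=0$. By Cauchy's estimate, this formula can be differentiated
for $|u|\leq1$. The flat coordinates of $\Omega_{j_1}$ are $O(a^3)$, and
$\|\Omega\|^2=\pm\I Q(\Omega,\bar\Omega)$. For all real $u\in[0,1]$ we obtain
\[
\frac{\partial}{\partial\tau}\|\Omega\|^2
=\pm2Q(\Omega_{j_1},N\bar\Omega_{j_1})+O(a^3e^{-a}).
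\]
By Step 1, $|Q(\Omega,N\bar\Omega)|\gg bc\asymp\|\Omega\|^2/a$ at $u=0$. Now
\[
2Q(\gamma,N\gamma)=|\zeta|^2Q(\Omega,N\bar\Omega)+\Re\big(\zeta^2Q(\Omega,N\Omega)\big),
\]
and the last term is negligible by \eqref{transv}. This proves the lower
bound. The upper bound follows from \eqref{model}, because $N$ has norm
$O(1/a)$. \done

For an attractor, $Q(\gamma,N\gamma)$ is thus a non-zero rational number with
bounded denominator. This proves Theorem \ref{cusp} (ii).

Put $M:=\sqrt{ab/c}$. Then $|e_0|=cM$ and $a\leq M^2$.

\begin{claim}\label{basis}
\begin{description}
\item[(i)] Every basis vector $e\neq e_0$ satisfies $|e|\leq M$.
\item[(ii)] If $j\geq j_1$ and $w_j(e)>0$, then
$|e|\geq a^{-1/2}\,y_j/y_{j+1}$.
\item[(iii)] Every attractor satisfies $M\ll\|\gamma\|$.
\end{description}
\end{claim}

\pfstep Suppose that no $d_j$ equals 2. Then $b=c$ and $M^2=a$, so (iii) is
already proved. By \eqref{types}, all weights of a vector $e\neq e_0$ are at
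most 1, which gives (i).

\step2 Suppose that $d_l=2$, where $l=j_2$. The plane $V:=H/W^l_1$ is spanned
by $e_0$ and one more basis vector $e_1$. As a real Hodge structure, $V$ is
irreducible. By (H2), $w_j(e_1)=d_j$ for $j\leq l$. By (H1), $w_j(e_1)=4-d_j$
for $j\geq l$. Hence $|e_1|^2=(a/b)(b/c)^2c=M^2$. By \eqref{types}, all
weights of the other basis vectors are at most 1, and (i) follows.

We claim that the image of $\Omega$ in $V$ is not proportional to a real
vector. If $d_k=2$, all $N_i$ vanish on $V$. The image of $\Psi(0)$ has type
$(3,2)$, and the claim holds after shrinking. If $d_k=3$, then $N_ie_1=0$ and
$N_ie_0=n_ie_1$ in $V$, with $n_i=0$ for $i<j_3$. By (H1),
$\sum_{i\leq j}s_in_i\neq0$ whenever $j\geq j_3$ and all $s_i>0$. Thus
$n_{j_3}\neq0$, and no two of the $n_i$ have opposite signs. The image of
$\Omega$ is $e_0+(\sum n_iz_i+O(1))e_1$, and the coefficient of $e_1$ is not
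real when $y_*$ is large.

It follows that an attractor $\gamma$ has a non-zero coordinate along $e_0$ or
$e_1$. This coordinate has bounded denominator, and \eqref{model} gives (iii).

\step3 In both cases, a basis vector which has a weight $\leq-2$ is $e_0^*$ or
$e_1^*$. These vectors have $w_j<0$ for all $j\geq j_1$. So all weights of the
vector in (ii) are at least $-1$, which proves (ii). \done

\subsection{Deep attractors lie near a quadric}

Fix $R$, and restrict each of $y_{j_1},\dots,y_k$ to a dyadic interval. On the
resulting box, the numbers $a,b,c$ and the model norm are constant up to
bounded factors. Let $\cG$ be the set of $\gamma\in H_\Z$ which are attractors
of norm $R/2<\|\gamma\|\leq R$ at some point of the box. We assume that $\cG$
is not empty, so that $M\ll R$.

The coordinates $\gamma_e$ of $\gamma\in\cG$ have bounded denominators, and
$\gamma_e=O(R/|e|)$. By Claim \ref{basis}, for $e\neq e_0$ the coordinate
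$\gamma_e$ takes $O(R/|e|)$ values. The coordinate $\gamma_{e_0}$ takes
$O(R/|e_0|)$ non-zero values, and $O(cR/|e_0|)$ values in total. Since
$\prod|e|=1$, this gives $\#\cG\ll cR^n$. We improve this bound in two ways.

\begin{proposition}\label{quadric}
One has $\#\cG\ll cR^na^{-1/(2k)}$. The number of $\gamma\in\cG$ with
$\gamma_{e_0}\neq0$ is $O(R^na^{-1/(2k)})$.
\end{proposition}

\pfstep Choose $j\geq j_1$ with $T:=y_j/y_{j+1}\gg a^{1/k}$. Put $d:=d_j$, and
define $D\in\mathfrak{sp}(H,Q)$ by $De=w_j(e)e$. We show that
\begin{equation}\label{quad}
Q(\gamma,D\gamma)=O(R^2T^{-1/2})\qquad\text{for all }\gamma\in\cG .
\end{equation}
Decompose operators according to their degree with respect to $D$. By (H1),
$\sum_{i>j}z_iN_i$ differs from its part of degree 0 by $O(T^{-1/2})$ in the
model norm. In the same way,
\[
\sum_{j_1\leq i\leq j}z_iN_i=\I A+O(T^{-1/2}),
\]
where $A$ is the part of degree $-2$ of $\sum_{j_1\leq i\leq j}y_iN_i$. It is
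a bounded real element of $\mathfrak{sp}(H,Q)$. Claim \ref{size} now gives
\[
\Omega=\Phi+O(T^{-1/2}|e_0|),\qquad
\Phi=e^{\I A}\omega,\quad D\omega=d\cdot\omega,\quad|\omega|\ll|e_0| .
\]
We have $D\Phi=d\cdot\Phi-2\I A\Phi$. Together with \eqref{transv}, this
implies
\[
Q(\Phi,D\Phi)=-2\I Q(\Phi,A\Phi)=O(T^{-1/2}|e_0|^2).
\]
The form $Q$ pairs only opposite weights, hence
\[
Q(\Phi,D\bar\Phi)=Q\big(\omega,(-\I A)^d\bar\omega\big)\sum_{r+s=d}\frac{d-2s}{r!\,s!}=0 .
\]
Since $\gamma=\Re(\zeta\Omega)$ with $|\zeta||e_0|\asymp R$, we obtain
\eqref{quad}.

\step2 The operator $N$ has norm $O(1/a)$, and $Q(e,Ne')=0$ unless
$w_j(e)+w_j(e')\geq2$. By Proposition \ref{disc}, each $\gamma\in\cG$ has a
coordinate with $w_j(e)>0$ and $|\gamma_e|\gg R/|e|$. Fix this $e$, and all
coordinates of $\gamma$ except $\gamma_{e^*}$. Then $Q(\gamma,D\gamma)$ is an
affine function of $\gamma_{e^*}$ with slope $\pm2w_j(e)\gamma_e$. By
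\eqref{quad}, $\gamma_{e^*}$ lies in an interval of length $O(R|e|T^{-1/2})$.
By Claim \ref{basis} (ii), $R|e|T^{-1/2}\gg1$. Therefore, the factor
$R/|e^*|=R|e|$ in the preceding count can be multiplied by $T^{-1/2}$. \done

\subsection{Maximal degenerations and isotropic subspaces}

The factor $c$ in Proposition \ref{quadric} matters only when $d_k=3$. We
remove it using the assumption $h\geq2$.

\begin{proposition}\label{isotropic}
Suppose that $d_k=3$ and $h\geq2$. Then the number of $\gamma\in\cG$ with
$\gamma_{e_0}=0$ is $O(R^nc^{-1/2})$.
\end{proposition}

\pfstep Put $K:=\sum_{i\geq j_1}y_iN_i$; this operator is bounded. Vectors in
the image of $N_i$ have zero $e_0$-coordinate. Hence the $e_0$-coordinate of
$\Omega$ is 1, and $\exp(\sum_{i\geq j_1}x_iN_i)\Psi_{j_1}-e_0$ is a bounded
linear combination of the other basis vectors. By Claim \ref{size} and Claim
\ref{basis} (i),
\begin{equation}\label{maxdeg}
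\Omega=e^{\I K}e_0+O(M)
\end{equation}
in the model norm. An attractor with $\gamma_{e_0}=0$ has the form
$\gamma=\rho\Im\Omega$, where $\rho\in\R$ and $|\rho|\asymp R/(cM)$. Since
$K^3e_0\in W^k_{-3}=\R e_0^*$, we get
\begin{equation}\label{tube}
\gamma\in\rho Ke_0+\R e_0^*+O(R/c).
\end{equation}

Let $E$ be the span of the basis vectors other than $e_0$ and $e_0^*$. Its
basis consists of $h$ pairs $(e,e^*)$, which we label so that $|e|\geq1$.

\step2 We show that $|e|\gg M$ for at least one pair. We have
$Q(e_0,Ke_0)=O(a)$ and $Q(e_0,K^2e_0)=0$. Substitute \eqref{maxdeg} into
$|Q(\Omega,\bar\Omega)|\asymp|e_0|^2$. As $c\geq y_*$ is large, this gives
$|Q(e_0,K^3e_0)|\gg|e_0|^2$.

Write $K=K'+K''$, where $K''=\sum_{i\geq j_3}y_iN_i$. These operators are
bounded and commute, and $(K')^3=0$ by \eqref{types}. Therefore,
$|K''e_0|\gg|e_0|$, and $|N_ie_0|\gg|e_0|/c=M$ for some $i$. The fixed vector
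$N_ie_0$ has no component along $e_0$, and $|e_0^*|=1/(cM)$ is small. So some
basis vector of $E$ has length $\gg M$.

\step3 The number $Q(N_ie_0,N_le_0)=-Q(e_0,N_iN_le_0)$ is both symmetric and
antisymmetric in $i,l$, hence it is zero. Thus the projections of the vectors
$N_ie_0$ to $E$ lie in a Lagrangian subspace $L\subset E$. By \eqref{tube},
the projection of $\gamma$ is within $O(R/c)$ of $L$.

Every Lagrangian subspace is transversal to a coordinate Lagrangian subspace,
and the Lagrangian Grassmannian is compact. Hence, in the orthonormal basis
$e/|e|$, the space $L$ is the graph of a uniformly bounded map on a coordinate
Lagrangian subspace. In other words, each pair contains a free coordinate and
a dependent one. Once the $h$ free coordinates are chosen, each dependent
coordinate $\gamma_f$ is known up to $O(R/(c|f|))$. So a pair $(e,e^*)$
contributes to the count a factor
\begin{equation}\label{pair1}
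O\big(R^2/c+R|e|\big).
\end{equation}
On the other hand, the flat coordinates of $Ke_0$ are $O(a)$, and \eqref{tube}
gives
\[
\gamma_{e^*}=O(|\rho|a+R|e|/c)=O(RM/c).
\]
Here $RM/c\gg1$, because $c\leq M^2\ll RM$. As $\gamma_e$ takes $O(R/|e|)$
values, the same factor is also
\begin{equation}\label{pair2}
O\big(R^2M/(c|e|)\big).
\end{equation}
We use \eqref{pair1} when $|e|\leq Mc^{-1/2}$, and \eqref{pair2} otherwise.
Then each pair contributes $O(R^2c^{-1/2})$, and the pair found in Step 2
contributes $O(R^2c^{-1})$. Since $h\geq2$, the projection of $\gamma$ to $E$
takes $O(R^{2h}c^{-3/2})$ values. The remaining coordinate $\gamma_{e_0^*}$
takes $O(RcM)=O(R^2c)$ values. \done

\noindent{\bf Proof of Theorem \ref{cusp} (iii):} We have
$\min(ca^{-1/(2k)},c^{-1/2})\leq a^{-1/(6k)}$, and $c=1$ unless $d_k=3$. For
$h=1$ and $d_1=3$, the excluded vectors are those with $\gamma_{e_0}=0$. In
all cases, Propositions \ref{quadric} and \ref{isotropic} show that $\cG$
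contains $O(R^na^{-1/(6h)})$ vectors which have to be counted. By Claim
\ref{omin} (i), each of them gives $O(1)$ attractors. There are
$O((\log a)^{k-1})$ boxes with a given dyadic value of $a$. It remains to sum
over dyadic values of the depth and of the norm. \done

\section{Counting attractors and Ratner theory}

\subsection{The number of attractors of bounded norm}

Let $h=1$, and let $P$ be a puncture of $S$ with monodromy $T$. Put
$N=\frac1r\log T^r$, where $T^r$ is unipotent, and let $W$ be the weight
filtration of $N$. We call $P$ {\bf maximally unipotent} if $N^3\neq0$. In
this case $\Gr^W_3H_\Z$ and $\Gr_1^WH_\Z$ are infinite cyclic. Define $m(P)>0$
by the condition that $N$ maps a generator of the first group to $\pm m(P)$
times a generator of the second (compare \cite{Morrison}). Under a finite
\'etale cover of $S$, the sum $\sum_Pm(P)$ is multiplied by the degree, as are
$\cN_S(R)$ and $\int_S\lambda$. So we may keep the assumptions of Subsection
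\ref{sectors}.

\begin{proposition}\label{mum}
Let $h=1$, let $P$ be a maximally unipotent puncture, and let $Y\leq R$ be
sufficiently large. The number of attractors near $P$ with $y>Y$,
$\gamma\in W_1$ and $\|\gamma\|\leq R$ is
\[
\frac{\pi^2}{8}\,m(P)R^4+O(R^3Y^{1/2}).
\]
\end{proposition}

\pfstep Choose a basis of $H_\Z$ adapted to $W$, in the order of decreasing
weights $3,1,-1,-3$. After changing signs, $N$ acts between successive graded
pieces as multiplication by positive integers $m,m',m''$. Here $m=m(P)$, and
$m''=m$ because $Q$ is unimodular. The coordinates of $\Omega$ are
\[
\Big(1,\ \ mz+\cdots,\ \ \frac{mm'}{2}z^2+\cdots,\ \ \frac{m^2m'}{6}z^3+\cdots\Big),
\]
where the dots denote lower powers of $z$ with coefficients holomorphic in
$t$. A non-zero vector $\Re(\zeta\Omega)\in W_1$ is proportional to
$\Im\Omega$, so it has the form
\[
\gamma=p\cdot(0,1,u(z),v(z)),\qquad p\neq0 .
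\]
We have $u(z+1)=u(z)+m'$. For bounded $x$, a direct computation gives
$u=O(1)$, $v=-\frac{mm'}6y^2+O(y)$, and
\[
u_x=m'+O(y^{-1}),\quad u_y=O(y^{-2}),\quad v_x=O(1),\quad v_y=-\tfrac{mm'}3y+O(1).
\]
Since $\|\Omega\|^2=\frac43m^2m'y^3+O(y^2)$, we also get
$\|\gamma\|^2=p^2\big(\frac23m'y+O(1)\big)$.

\step2 The set $\{0\leq u<m'\}$ is a fundamental domain for $z\mapsto z+1$,
and $x$ is bounded on it. Fix an integer $p\neq0$. In this domain, the
condition $pu\in\Z$ defines $m'|p|$ curves. Each of them is a graph over the
$y$-axis, and $v$ is strictly monotone along it. The inequality
$\|\gamma\|\leq R$ holds up to the height $y_p+O(1)$, where
$y_p=3R^2/(2m'p^2)$. Thus only $|p|\ll RY^{-1/2}$ contribute. On each curve,
the number of points with $y>Y$, $\|\gamma\|\leq R$ and $pv\in\Z$ is
\[
\tfrac{mm'}{6}|p|\,y_p^2+O\big(|p|\,y_p+|p|Y^2\big).
\]
The contribution of $p$ is therefore $\frac{3m}{8}R^4p^{-2}+O(R^2+p^2Y^2)$.
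Summing over $p$ and using $\sum_{p\neq0}p^{-2}=\pi^2/3$, we obtain the
result. \done

\begin{theorem}\label{main}
For any Calabi--Yau variation, $\cN_S(R)$ is finite for all $R$. Put
$\delta:=1/(21hn)$, and let $R\to\infty$.
\begin{description}
\item[(i)] If $h\geq2$, then for every semialgebraic $B\subset S$, and in
particular for $B=S$,
\[
\cN_B(R)=v_nR^n\int_B\lambda^h+O(R^{n-\delta}).
\]
\item[(ii)] If $h=1$, then
\[
\cN_S(R)=\Big(\frac{\pi^2}{2}\int_S\lambda+\frac{\pi^2}{8}\sum_Pm(P)\Big)R^4+O(R^{4-\delta}),
\]
where $P$ runs over the maximally unipotent punctures.
\end{description}
\end{theorem}

\pf By Theorem \ref{cusp} (i) and (ii), the attractors of norm at most $R$
over a sector have bounded flat coordinates. Their number is finite by Claim
\ref{omin} (i).

Divide $B$ into finitely many definable subsets $\Sigma'$ of sectors. By
Theorem \ref{cusp} (i) and Claim \ref{omin} (ii), the number of attractors
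over $\Sigma'$ with $\|\gamma\|\leq R$ and $a\leq Y$ is
\begin{equation}\label{shallow}
v_nR^n\int_{\Sigma'\cap\{a\leq Y\}}\lambda^h+O\big((RY^{3/2})^{n-1}\big).
\end{equation}
Apply this with two fixed values $Y<Y'$, let $R\to\infty$, and compare with
Theorem \ref{cusp} (iii). The excluded vectors lie in a hyperplane, and do not
affect this limit. Since $Y'$ is arbitrary, we obtain
$\int_{\Sigma'\cap\{a>Y\}}\lambda^h\ll Y^{-1/(7h)}$.

Now take $Y=R^{1/(3n)}$. The error in \eqref{shallow} is $O(R^{n-1/2})$.
Extending the integral to $\Sigma'$ changes the main term by
$O(R^{n-\delta})$. By Theorem \ref{cusp} (iii), the attractors with $a>Y$
contribute $O(R^{n-\delta})$, except for the excluded ones. These occur only
for $h=1$, and they are counted in Proposition \ref{mum}. \done

\subsection{Monodromy orbits of a real class}

The next claim is essentially due to Dani and Raghavan (\cite{DR}). We deduce
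it from Ratner's theorem by listing the intermediate subgroups. This technique
was applied to hyperk\"ahler periods in \cite{V1} and \cite[Section 2]{V2},
and to periods of abelian differentials in \cite{Kapovich}.

\begin{claim}\label{ratner}
Let $\Gamma\subset Sp(n,\Z)$ be a subgroup of finite index, $n\geq4$, and let
$v\in\R^n$ be a vector which is not proportional to a rational one. Then
$\Gamma v$ is dense in $\R^n$.
\end{claim}

\pf The stabilizer $G_v$ of $v$ in $G=Sp(n,\R)$ is connected and generated by
unipotents. By Ratner's theorem (\cite{Ratner}), the closure of $\Gamma G_v$
is $\Gamma G'$, where $G'\supset G_v$ is a closed connected subgroup in which
$\Gamma\cap G'$ is a lattice.

The $G_v$-module $\mathfrak g/\mathfrak g_v$ is $\R^n$, and its only
submodules are $0$, $\R v$, $v^\bot$ and $\R^n$. Consider the submodule
$\mathfrak g'/\mathfrak g_v$. It is not $\R v$, because the stabilizer of a
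line is not unimodular. It is not $v^\bot$, because $\mathfrak g$ has no
subalgebra of codimension 1. If it is 0, then $\Gamma\cap G_v$ is Zariski
dense in $G_v$ by the Borel density theorem, and its fixed line $\R v$ is
rational. This is excluded, hence $G'=G$. \done

Fix $s_0\in S$, and let $\Gamma\subset Sp(H_{\Z,s_0})$ be the monodromy group.
For a non-zero $v\in H_{\R,s_0}$, denote by $\cL(v)$ the set of all
$(s,\Omega)\in\cL$ such that $\Re\Omega$ is a parallel transport of $v$.

\begin{theorem}\label{fixed}
Suppose that $\Gamma$ has finite index in $Sp(H_{\Z,s_0})$. Then the image of
$\cL(v)$ in $S$ is dense for every $v\neq0$. More precisely:
\begin{description}
\item[(i)] If $v$ is not proportional to a rational vector, $\cL(v)$ is dense
in $\cL$.
\item[(ii)] If $v$ is integer and primitive, there is $\kappa(v)>0$ such that
the number of $(s,\Omega)\in\cL(v)$ with $s\in B$ and $\|\Re\Omega\|\leq R$ is
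\[
\kappa(v)\,v_nR^n\int_B\lambda^h+o(R^n).
\]
Here $B\subset S$ is any semialgebraic set, assumed relatively compact if
$h=1$.
\end{description}
\end{theorem}

\pf The map $\Per$ is open, so (i) follows from Claim \ref{ratner}.

By \cite{BMS}, $\Gamma$ contains a principal congruence subgroup of some level
$\ell$. This subgroup is transitive on the primitive vectors in a given class
modulo $\ell$. Indeed, $Sp(n,\Z)$ is transitive on primitive vectors, and the
stabilizer of such a vector surjects onto its stabilizer in
$Sp(n,\Z/\ell)$. So $\Gamma v$ is the set of all primitive vectors in a union
of residue classes. By M\"obius inversion, it has the same positive density
$\kappa(v)$ in large dilates of any bounded Jordan measurable set.

Bounded definable sets are Jordan measurable. The proof of Claim \ref{omin}
(ii) now gives the required formula on each set $\Sigma'\cap\{a\leq Y\}$ with
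$Y$ fixed. This settles the case of a relatively compact $B$. For $h\geq2$ and
arbitrary $B$, let $Y\to\infty$ and apply Theorem \ref{cusp} (iii). \done

\begin{remark}
Theorem \ref{main} needs no assumption on $\Gamma$. When $\Gamma$ has infinite
index, we do not determine which charges have attractor points.
\end{remark}

\section{Applications: the quintic threefold and its mirror}

Let $X\subset\C P^4$ be a smooth quintic, so that $h=101$ and $n=204$. By a
theorem of Beauville (\cite{Beauville}), its monodromy group has finite index
in $Sp(204,\Z)$. Theorem \ref{fixed} shows that every non-zero class
$v\in H^3(X,\R)$ is the real part of a holomorphic volume form for infinitely
many pairwise non-isomorphic deformations of $X$. Thus the local coordinates
$\Re\Omega$ of \cite{Hitchin} take every non-zero value, and take it
infinitely often.

If $v$ is not proportional to a rational class, the volumes
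$|\int_X\Omega\wedge\bar\Omega|$ of these deformations are dense in $\R^{>0}$.
If $v$ is an integer class, it has finitely many attractor points of entropy
at most $\mathcal S$. Their number is asymptotic to a positive multiple of
$\mathcal S^{102}$, and they are equidistributed with respect to the
Weil--Petersson volume.

Now consider the mirror quintic family (\cite{CDGP}) over
$S=\{\psi\in\C\ |\ \psi^5\neq1\}$. The standard residue form generates
$H^{3,0}$ over $S$. Its norm has a finite non-zero limit at the five conifold
points, and its squared norm is comparable to $|\psi|^{-2}\log^3|\psi|$ at
infinity. Hence $\int_S\lambda=1$. The only maximally unipotent puncture is
$\psi=\infty$. In the coordinate $\psi^{-5}$ its invariant $m$ equals 1
(\cite{Morrison}), so $m(\infty)=5$. Theorem \ref{main} gives
\[
\cN_S(R)\sim\Big(\frac{\pi^2}2+\frac{5\pi^2}8\Big)R^4=\frac{9\pi^2}{8}R^4 .
\]
This is $9/4$ times the value given by \eqref{DD}. As $R\to\infty$, a fraction
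$4/9$ of the attractors is distributed according to the Weil--Petersson
volume, and the rest tend to $\psi=\infty$.

\end{document}
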